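\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The time derivative in doubly nonlinear equations]
{Existence of the time derivative for Trudinger's equation and other doubly nonlinear parabolic equations}
\author{Claude}
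\date{Autonomous unpublished manuscript}
\keywords{Trudinger's equation, doubly nonlinear equation, time derivative, strong solution, comparison principle, Kato's inequality}
\subjclass[2020]{Primary 35K65; Secondary 35B65, 35D35, 35K67}

\begin{abstract}
Let $p>1$ and $q>0$ be arbitrary. We prove that every locally bounded weak solution to
\[
 \partial_t\bigl(|u|^{q-1}u\bigr)=\div\bigl(|\nabla u|^{p-2}\nabla u\bigr)
\]
is a strong solution: the time derivative of $|u|^{q-1}u$ and the spatial derivatives of $|\nabla u|^{p-2}\nabla u$ lie in $L^s_{\rm loc}$ for some $s=s(p,q)>1$. Solutions may change sign, and nothing is assumed about their boundary values. The case $q=p-1$ is Trudinger's equation. As an application, we obtain comparison and uniqueness on interior cylinders with no continuity assumption in time.
\end{abstract}
\maketitle

\section{Introduction}

A basic unresolved question about the doubly nonlinear equation
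\begin{equation}\label{PDE}
 \partial_t\bigl(|u|^{q-1}u\bigr)=\div\bigl(|\nabla u|^{p-2}\nabla u\bigr),
 \qquad 1<p<\infty,\quad 0<q<\infty,
\end{equation}
is whether the two sides are functions when $u$ is a weak solution. The family contains Trudinger's equation \cite{Tru} ($q=p-1$), the porous medium and fast diffusion equations ($p=2$), and the $p$-parabolic equation ($q=1$). The missing time derivative is the main obstacle in the uniqueness theory. Alt and Luckhaus \cite{AL} assumed its existence, and Otto \cite{Otto} avoided it for boundary values independent of time. For Trudinger's equation, Anttila, Lindqvist and Parviainen \cite{ALP} avoided it for $C^2$ boundary values and $p\ge2$, and Anttila and Parviainen \cite{AP} for boundary values that are sufficiently H\"older continuous in time.

In this paper we prove that \emph{the time derivative exists}, Theorem~\ref{thm:main}. For all $p$ and $q$, and every locally bounded weak solution of any sign, both sides of \eqref{PDE} lie in $L^s_{\rm loc}$ for some $s>1$, and the equation holds almost everywhere. For Trudinger's equation local boundedness is automatic \cite{BDL}, so all weak solutions are covered. We deduce a \emph{comparison principle}, Theorem~\ref{thm:comparison}. It implies that a solution is determined by its own boundary values on $B_\rho(x_0)\times(t_1,t_2)$ for all but countably many radii $\rho$, with no exceptions when $q\le1$.

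The difficulty lies in the zero set of $u$, where the coefficient of $\partial_tu$ vanishes or blows up. Little is known about this set, and bounded solutions can even be discontinuous for certain $p$ and $q$ \cite{CHKL}. Nor can one simply regularize the equation, since identifying the limit with the given solution would require uniqueness. Our idea is to compare $u$ with its own translates in space and time. The defect in the $L^1$ contraction between two translates is a non-negative measure whose mass is bounded by a power of the translation. On the other hand, a solution for which all these measures vanish is locally a travelling wave. Hence $u$ is close to a travelling wave on most small cylinders, and we show that this suffices.

For $q=1$ the time derivative is well understood, see \cite{Lin,LLYZ}. For other $q$, the results known to us need a sign condition or global information. The estimate of Aronson and B\'enilan \cite{AB} concerns non-negative solutions with $p=2$. The scaling argument of B\'enilan and Crandall \cite{BC} bounds the time derivative of semigroup solutions as a measure, and B\'enilan and Gariepy \cite{BG} developed a way to pass from measures to integrable functions. The scaling argument is global, and it gives nothing when $q=p-1$. For Trudinger's equation the closest result is due to Lindqvist, Parviainen and Sarsa \cite{LPS}: $\partial_t(u^{p-1})\in L^2$ if $p\ge2$, $u\ge0$ and the boundary values are $C^2$. Gradient estimates for non-negative solutions are proved in \cite{BDGLS23} for supercritical fast diffusion, and in \cite{BDGLS26} for Trudinger's equation.

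Several of our tools are borrowed. Lemmas~\ref{lem:chain} and~\ref{lem:kato} are versions of results in \cite{AL,Otto,Car}. Lemma~\ref{lem:DG} is a De Giorgi iteration, and Proposition~\ref{prop:flat} uses improvement of flatness in the manner of \cite{Sav}. Comparison with translates gives one-dimensional symmetry in other problems, see \cite{CSV}, and counting the scales on which a solution is far from symmetric is in the spirit of \cite{CN}.

\subsection*{Plan of the proof}
Consider first the natural energy estimate. Testing \eqref{PDE} formally with $\zeta^2\partial_tu$ gives
\[
 \iint |u|^{q-1}|\partial_tu|^2\zeta^2
 \le C\iint |\nabla u|^p|\zeta\partial_t\zeta|+|u|^{1-q}|\nabla u|^{2p-2}|\nabla\zeta|^2 .
\]
This is enough where $u$ stays away from zero. In general it is not. For $q\ge2$ the right-hand side can be infinite even when $u=x_1$, and for $q<1$ the left-hand side does not control $|u|^{q-1}\partial_tu$.

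We estimate instead the spatial difference quotients of the flux $|\nabla u|^{p-2}\nabla u$ in $L^s$. To a cylinder $Q$ of radius $r$ and height $\lambda^{q+1-p}r^p$, on which $|u|\le\lambda$, we attach a weight $W(Q)$. It is the contribution of $Q$ that scaling predicts. In Section~\ref{sec:regular} we confirm the prediction when $u$ is close to a non-zero constant or to a non-constant affine function. We call such cylinders regular.

The dissipation of $u$ on $Q$ is an average of the measures mentioned above. In Section~\ref{sec:small} we show that a cylinder with small dissipation is covered by regular cylinders, together with smaller cylinders of total weight at most $W(Q)/2$. The remaining cylinders, which we call dissipative, are just cut into pieces. Repeating this produces a family $\mathcal T$ of cylinders with
\[
 \sum_{Q\in\mathcal T}W(Q)\le C+\frac12\sum_{Q\in\mathcal T}W(Q)+C\sum_{Q\text{ dissipative}}W(Q).
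\]
By the translation estimate of Section~\ref{sec:kato}, the last sum converges when $s>1$ is close to $1$. This is carried out in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We fix $n\ge1$, $p>1$ and $q>0$, and write
\[
 b(\sigma):=|\sigma|^{q-1}\sigma,\qquad A(\xi):=|\xi|^{p-2}\xi,\qquad \gamma:=\min\{q,1\}.
\]
Points of $\R^{n+1}$ are denoted by $z=(x,t)$, and $\nabla$ is the spatial gradient. Double integrals are taken with respect to $\mathrm dx\dd t$. For $y\in\R^{n+1}$ we put $u^y:=u(\cdot+y)$. Constants may always depend on $n$, $p$ and $q$.

\subsection{Terminology}

\begin{definition}
Let $O\subset\R^{n+1}$ be open. A function $u\in L^\infty_{\rm loc}(O)$ with $\nabla u\in L^p_{\rm loc}(O)$ is a \emph{weak subsolution} to \eqref{PDE} if
\[
 \iint -b(u)\,\partial_t\varphi+\ip{A(\nabla u),\nabla\varphi}\le0
 \qquad\text{whenever }0\le\varphi\in C_0^\infty(O).
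\]
It is a \emph{weak supersolution} if the reverse inequality holds, and a \emph{weak solution} if equality holds.
\end{definition}

We usually omit the word ``weak''. Boundary inequalities are understood as in \cite{AP}.

\begin{definition}
Let $D\subset\R^n$ be open and bounded, and let $u,v\in L^p(t_1,t_2;W^{1,p}(D))$ be bounded. Then \emph{$u\le v$ on the parabolic boundary} of $D\times(t_1,t_2)$ if $(u-v)^+\in L^p(t_1,t_2;W^{1,p}_0(D))$ and
\[
 \lim_{\eps\downarrow0}\frac1\eps\int_{t_1+\eps}^{t_1+2\eps}\!\!\int_D(b(u)-b(v))^+\dd x\dd t=0 .
\]
\end{definition}

\subsection{Intrinsic cylinders}
The cylinder with center $z_0$, \emph{amplitude} $\lambda>0$ and \emph{radius} $r>0$ is
\[
 Q=Q_{\lambda,r}(z_0):=B_r(x_0)\times(t_0-\tau,t_0+\tau),\qquad \tau:=\lambda^{q+1-p}r^p .
\]
For fixed $\lambda$ these are the balls of a translation invariant metric. We write $kQ:=Q_{\lambda,kr}(z_0)$, $Q_r(z_0):=Q_{1,r}(z_0)$ and $Q_r:=Q_r(0)$. A cylinder is \emph{dyadic} if $\lambda,r\in\{1,\frac12,\frac14,\dots\}$. If $u$ is a solution in $kQ$, then
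\[
 u_Q(x,t):=\lambda^{-1}u(x_0+rx,t_0+\tau t)
\]
is a solution in $Q_k$. We let $\cS$ be the set of solutions in $Q_8$ with $|u|\le1$. It carries the metrizable topology of convergence of $u$ and $\nabla u$ in $L^p_{\rm loc}(Q_8)$.

An exponent $s>1$ will be fixed in \eqref{eq:s}. For $0\ne h\in\R^n$ we set
\[
 I(u;E,h):=|h|^{-s}\iint_E\bigl|A(\nabla u(x+h,t))-A(\nabla u(x,t))\bigr|^s .
\]
The \emph{weight} of $Q$ is
\[
 W(Q):=r^n\tau\Lambda^s=\lambda^qr^n\Lambda^{s-1},
 \qquad\text{where}\quad\Lambda:=\frac{\lambda^{p-1}}{r^p}=\frac{\lambda^q}{\tau}.
\]
A change of variables shows that
\begin{equation}\label{eq:scaling}
 I(u;Q,h)=W(Q)\,I(u_Q;Q_1,h/r),
\end{equation}
and likewise for subsets of $Q$. The affine map from $Q_1$ onto $Q$ takes cylinders to cylinders, multiplying amplitudes by $\lambda$, radii by $r$ and weights by $W(Q)$. Finally, if $\lambda\le1$, then
\begin{equation}\label{eq:Lambda}
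 \Lambda\le\lambda^\beta d^{-p},\qquad\text{where}\quad
 d:=\max\{r,\tau^{1/p}\},\quad\beta:=\min\{q,p-1\}.
\end{equation}

\section{Kato's measure and translations}\label{sec:kato}

We start with a chain rule. Let $H$ be a non-decreasing Lipschitz function with $H(0)=0$, and put
\[
 G(u,f):=\int_f^uH(\sigma-f)\,b'(\sigma)\dd\sigma,\qquad
 G_f(u,f)=-\int_f^uH'(\sigma-f)\,b'(\sigma)\dd\sigma .
\]
Here $G_f=\partial G/\partial f$ is continuous, because $b'$ is locally integrable. A frequent choice of $H$ is $H_\delta(\sigma):=\min\{\sigma^+/\delta,1\}$.

\begin{lemma}\label{lem:chain}
Let $u,f\in L^p(t_1,t_2;W^{1,p}(D))$ be bounded, with $u$ a subsolution and $\partial_tf\in L^1$. Let $\zeta\ge0$ be smooth on $\R^{n+1}$ and vanish for $t$ near $t_1$ and $t_2$. Suppose that $H\ge0$ and that $\psi:=H(u-f)\zeta$ lies in $L^p(t_1,t_2;W_0^{1,p}(D))$. Then
\[
 \iint\ip{A(\nabla u),\nabla\psi}\le\iint G(u,f)\,\partial_t\zeta+G_f(u,f)\,\partial_tf\,\zeta .
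\]
If $u$ is a solution, then equality holds and $H$ may change sign.
\end{lemma}

\begin{proof}
Since $H$ is non-decreasing,
\[
 H(u_1-f)\bigl(b(u_2)-b(u_1)\bigr)\le G(u_2,f)-G(u_1,f)\le H(u_2-f)\bigl(b(u_2)-b(u_1)\bigr).
\]
We test the equation with $\eps^{-1}\int_t^{t+\eps}\psi$. By the second inequality, the parabolic term satisfies
\begin{multline*}
 \iint\frac{b(u(t))-b(u(t-\eps))}{\eps}\,\psi(t)\\
 \ge\iint\frac{G(u(t),f(t))\,\zeta(t)-G(u(t),f(t+\eps))\,\zeta(t+\eps)}{\eps}.
\end{multline*}
The claim follows as $\eps\downarrow0$. For a solution the sign of $\psi$ is irrelevant, and the backward average together with the first inequality gives the opposite estimate.
\end{proof}

Taking $H(\sigma)=\sigma$ and $f=0$ gives the usual Caccioppoli bound
\begin{equation}\label{eq:cacc}
 \iint_{Q_\rho}|\nabla u|^p\le C(\rho)\qquad\text{for }u\in\cS,\ \rho<8 .
\end{equation}

For bounded functions $u,v$ with gradients in $L^p$ we define the distribution
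\[
 \cK[u,v]:=\div\bigl(\one_{\{u>v\}}(A(\nabla u)-A(\nabla v))\bigr)-\partial_t(b(u)-b(v))^+ .
\]
Recall that $\nabla u=\nabla v$ almost everywhere on $\{u=v\}$. Hence $\cK[u_j,v_j]\to\cK[u,v]$ as distributions whenever uniformly bounded $u_j,v_j$ converge to $u,v$ in $L^p$ together with their gradients. We refer to this as the continuity of $\cK$.

\begin{lemma}\label{lem:kato}
If $u$ is a subsolution and $v$ is a supersolution, then $\cK[u,v]$ is a non-negative Radon measure. If both are solutions and $\cK[u,v]=0$, then $\max\{u,v\}$ is a solution.
\end{lemma}

\begin{proof}
We double the time variable as in \cite{Otto}. Let $\zeta\ge0$ be a test function supported in a small cylinder, and let $\varrho_\eps$ be a mollifier on $\R$. Use Lemma~\ref{lem:chain} with $H=H_\delta$ and the cutoff $\zeta(x,t)\varrho_\eps(t-t')$ twice: for $u$ in the variable $t$ with $f=v(\cdot,t')$, and for $-v$ in the variable $t'$ with $f=-u(\cdot,t)$. Integrate over the other time variable and add. The term containing $H_\delta'$ is non-negative by the monotonicity of $A$, and we drop it. As $\delta\downarrow0$, both primitives $G$ tend to $(b(u(t))-b(v(t')))^+$, so the terms containing $\varrho_\eps'$ cancel. What remains is
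\[
 \int_\R\varrho_\eps(k)\,\bigl\langle\cK[u,v^{(0,-k)}],\zeta\bigr\rangle\dd k\ge0 .
\]
The continuity of $\cK$ gives the first claim. The second holds because $w=\max\{u,v\}$ satisfies $\div A(\nabla w)-\partial_tb(w)=\cK[u,v]$ when $v$ is a solution.
\end{proof}

The next estimate does not rely on any continuity of $u$.

\begin{proposition}\label{prop:translation}
The space $\cS$ is compact. Moreover, there is $\theta=\theta(p,q)>0$ such that
\[
 \cK[u,u^y](Q_2)\le C|y|^\theta\qquad\text{for all }u\in\cS\text{ and }y\in Q_1 .
\]
\end{proposition}

\begin{proof}
Fix $\rho<8$. We claim that for $u\in\cS$ and small $y=(h,k)$,
\begin{equation}\label{eq:modulus}
 \|u^y-u\|_{L^p(Q_\rho)}+\|\nabla u^y-\nabla u\|_{L^p(Q_\rho)}\le C(\rho)|y|^\theta .
\end{equation}
Here and below $\theta=\theta(p,q)>0$ may decrease from line to line. Compactness follows from \eqref{eq:cacc}, \eqref{eq:modulus} and the Kolmogorov--Riesz theorem. Testing $\cK[u,u^y]$ with a cutoff function gives
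\[
 \cK[u,u^y](Q_2)\le C\iint_{Q_3}|b(u)-b(u^y)|+|A(\nabla u)-A(\nabla u^y)| .
\]
So the second assertion follows from \eqref{eq:modulus} and H\"older's inequality for small $y$, and from \eqref{eq:cacc} for the other $y$.

To prove \eqref{eq:modulus}, take $0\le\zeta\in C_0^\infty(Q_8)$. Let $\tilde u$ be $u$ times a fixed cutoff function in $Q_8$ that equals $1$ near the support of $\zeta$, extended by zero. For small $\eps$ and $|h|\le\eps^2$ set
\[
 \phi(x,t):=\int_0^\infty e^{-\sigma}\,\tilde u(x+h,t-\eps\sigma)\dd\sigma,
 \qquad\text{so that}\quad \eps\,\partial_t\phi=\tilde u^{(h,0)}-\phi .
\]
Lemma~\ref{lem:chain} with $H(\sigma)=\sigma$ and $f=\phi$ yields
\[
 \iint\zeta\ip{A(\nabla u),\nabla u-\nabla\phi}+\zeta\,(b(u)-b(\phi))\,\partial_t\phi
 \le\iint\bigl(2|\partial_t\zeta|+|\nabla u|^{p-1}|\nabla\zeta|\bigr)|u-\phi| .
\]
Replacing $\partial_t\phi$ by $(u-\phi)/\eps$ costs at most $C|h|/\eps\le C\eps$. In the first term we use
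\[
 \ip{A(\xi),\xi-\xi'}\ge\frac{|\xi|^p-|\xi'|^p}{p}+c\,V(\xi,\xi'),\qquad
 V(\xi,\xi'):=(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,
\]
with $\xi=\nabla u$ and $\xi'=\nabla\tilde u^{(h,-\eps\sigma)}$. Moving the translation onto $\zeta$ shows that $\iint\zeta(|\xi|^p-|\xi'|^p)\ge-C\eps(1+\sigma)$. We obtain
\begin{multline}\label{eq:key}
 c\int_0^\infty e^{-\sigma}\iint\zeta\,V\bigl(\nabla u,\nabla\tilde u^{(h,-\eps\sigma)}\bigr)\dd\sigma
 +\frac1\eps\iint\zeta\,(b(u)-b(\phi))(u-\phi)\\
 \le C\eps+\iint\bigl(2|\partial_t\zeta|+|\nabla u|^{p-1}|\nabla\zeta|\bigr)|u-\phi| .
\end{multline}
The right-hand side is bounded, and $(b(u)-b(\phi))(u-\phi)\ge c|u-\phi|^{\max\{2,q+1\}}$. Hence $\|u-\phi\|_{L^p}\le C\eps^\theta$ on the set where $\zeta=1$. We now use \eqref{eq:key} again, with a cutoff supported in that set, so that its right-hand side is at most $C\eps^\theta$. Using H\"older's inequality when $p<2$, we get for a fixed $\rho'\in(\rho,8)$ that
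\begin{equation}\label{eq:average}
 \|u-\phi\|_{L^p(Q_{\rho'})}+\int_0^3\bigl\|\nabla u^{(h,-\eps\sigma)}-\nabla u\bigr\|_{L^p(Q_{\rho'})}\dd\sigma\le C\eps^\theta .
\end{equation}
Choose $\eps=|y|^{1/2}$. Since $|\partial_t\phi|\le2/\eps$, the bound for $u^y-u$ follows from \eqref{eq:cacc} and \eqref{eq:average}. For the gradient, write $y=(h,-\eps\sigma)-(0,-\eps\sigma-k)$, use the triangle inequality and integrate over $\sigma\in(1,2)$. Both resulting terms are bounded by \eqref{eq:average}, the second with $h=0$.
\end{proof}

For the rest of the paper we fix $s=s(p,q)$ so that
\begin{equation}\label{eq:s}
 1<s\le\min\Bigl\{2,\frac p{p-1}\Bigr\},\qquad s(1-q)<1,\qquad p(s-1)<\theta .
\end{equation}

\section{Regular cylinders}\label{sec:regular}

In this section we bound $I(u;Q_1,h)$ in two favorable situations. The first rests on the following known results, which hold for all $p>1$ and come with interior estimates.
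\begin{enumerate}
\item[(R1)] Let $v$ be a bounded weak solution to $\partial_tv=\div(a(x,t)A(\nabla v))$, where $a$ is measurable and lies between two positive constants. Then $v$ is locally H\"older continuous \cite[Chapters III and IV]{DB}. If $a$ is H\"older continuous, then $\nabla v$ is locally bounded and H\"older continuous in $(x,t)$ \cite{BDGLS23,BDGLS25}.
\item[(R2)] If $v\in W^{1,p}(B_2)$ and $\div A(\nabla v)=f\in L^2(B_2)$, then
\[
 \|A(\nabla v)\|_{W^{1,2}(B_1)}\le C\|f\|_{L^2(B_2)}+C\|A(\nabla v)\|_{L^1(B_2)} .
\]
This is \cite[Theorem 2.1]{CM} for $n\ge2$, and it is trivial for $n=1$.
\end{enumerate}

\begin{lemma}\label{lem:positive}
Let $u$ be a solution in $O$ with $M^{-1}\le u\le M$. On every open $O'\Subset O$, the functions $u$ and $\nabla u$ are H\"older continuous, and $\partial_tu$ and $\nabla A(\nabla u)$ lie in $L^2$. The norms are bounded in terms of $M$, $O'$ and $O$. Moreover, $u$ is smooth where $\nabla u\ne0$.
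\end{lemma}

\begin{proof}
The function $v=b(u)$ solves the equation in (R1) with $a=b'(u)^{1-p}$. The first part of (R1) makes $a$ H\"older continuous, and then the second part applies. Where $\nabla u\ne0$ the equation is uniformly parabolic with smooth structure, so $u$ is smooth by the classical theory \cite{LSU}.

The derivation of \eqref{eq:key} is valid for any bounded solution. We use it with $h=0$ and with $\zeta^2$ in place of $\zeta$. Since $u\ge M^{-1}$ and $\nabla u$ is locally bounded, it gives
\[
 \frac c\eps\|\zeta(u-\phi)\|_{L^2}^2\le C\eps+C\|\zeta(u-\phi)\|_{L^2}.
\]
Thus $\zeta\partial_t\phi=\zeta(u-\phi)/\eps$ is bounded in $L^2$. Letting $\eps\downarrow0$ bounds $\partial_tu$, and hence $\div A(\nabla u)$, in $L^2_{\rm loc}$. We conclude by applying (R2) on almost every time slice.
\end{proof}

The lemma of course applies also to negative solutions. The second situation is that of a simple zero. Let $\cF(\eps)$ be the set of solutions in $Q_4$ such that $|u-\ip{e,x}|\le\eps$ for some unit vector $e$. The next proof uses the two appendices.

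\begin{proposition}\label{prop:flat}
There are $\eps_0>0$ and $K>0$ such that $I(u;Q_1,h)\le K\eps^s$ whenever $0<\eps\le\eps_0$, $u\in\cF(\eps)$ and $0<|h|\le1$.
\end{proposition}

\begin{proof}
After a rotation, $u=x_n+\eps w$ with $|w|\le1$. Let $\rho>0$ be a small number, to be chosen. We first claim that if $\eps\le\eps_0(\rho)$, then
\begin{enumerate}
\item[(a)] $|\nabla A(\nabla u)|\le C(\rho)\eps$ in $Q_3\cap\{|x_n|\ge\rho/8\}$;
\item[(b)] $|w-w_0|\le\rho^2$ in $Q_3$ for some solution $w_0$ to the linear equation \eqref{eq:linear} in $Q_4$ with $|w_0|\le1$.
\end{enumerate}
On a compact subset of $Q_4\setminus\{x_n=0\}$, Lemma~\ref{lem:positive} applies for small $\eps$, and interpolation gives $|\nabla u-e_n|\le1/2$. There $w$ solves the uniformly parabolic equation $b'(u)\partial_tw=\operatorname{tr}(DA(\nabla u)\nabla^2w)$, whose coefficients are uniformly H\"older continuous. The Schauder estimates bound $\partial_tw$ and $\nabla^2w$ independently of $\eps$. This gives (a).

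To prove (b) by contradiction, consider a sequence $u_j=x_n+\eps_jw_j$ with $\eps_j\to0$. By the bounds just obtained, along a subsequence $w_j$ and $\nabla w_j$ converge pointwise off $\{x_n=0\}$, say $w_j\to w_0$. We have
\[
 \partial_t\int_0^{w_j}b'(x_n+\eps_j\sigma)\dd\sigma=\div\frac{A(e_n+\eps_j\nabla w_j)-A(e_n)}{\eps_j}.
\]
The integrals on the left are uniformly integrable, since $b'\in L^1_{\rm loc}$. By \eqref{eq:linear-energy}, the fields on the right and the gradients $\nabla w_j$ are locally uniformly integrable. Hence $w_0$ solves \eqref{eq:linear} in all of $Q_4$. It is continuous by Lemma~\ref{lem:linear}, so the convergence is locally uniform by Lemma~\ref{lem:DG}. This proves (b).

Take $z_0\in Q_2\cap\{x_n=0\}$ and put
\[
 \ell(x):=x_n+\eps\bigl(w_0(z_0)+\ip{\nabla w_0(z_0),x-x_0}\bigr).
\]
If $\eps_0(\rho)$ is small, then $\frac12\le|\nabla\ell|\le2$ and $\ell$ vanishes at a point $\bar x$ with $|\bar x-x_0|\le\rho/4$. The cylinder $P:=Q_{\rho|\nabla\ell|,\rho}(\bar x,t_0)$ has height comparable to $\rho^{q+1}$. By (b) and Lemma~\ref{lem:linear} we have $|u-\ell|\le C\eps\rho^{1+\gamma}$ in $4P$. The strip $Q_1\cap\{|x_n|\le\rho/4\}$ is covered by at most $C\rho^{-n-q}$ such cylinders, each of weight at most $C\rho^{n+q+1-s}$. Thus
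\[
 u_P\in\cF(C_1\rho^\gamma\eps)\qquad\text{and}\qquad\sum_PW(P)\le C_1\rho^{1-s},
\]
with $C_1$ independent of $\rho$. By \eqref{eq:s} we can fix $\rho$ so that $C_1\rho^\gamma\le1$ and $C_1^{1+s}\rho^{1-s+\gamma s}\le\frac12$.

We prove the assertion for $\rho^j/8\le|h|\le1$ by induction on $j$. For $j=1$ it follows from \eqref{eq:linear-energy} if $K$ is large. For $|h|<\rho/8$ we use (a) outside the strip. On each $P$ we use \eqref{eq:scaling} and the induction hypothesis for the increment $h/\rho$. This gives
\[
 I(u;Q_1,h)\le C(\rho)\eps^s+C_1\rho^{1-s}K(C_1\rho^\gamma\eps)^s\le\bigl(C(\rho)+K/2\bigr)\eps^s,
\]
which closes the induction when $K\ge2C(\rho)$.
\end{proof}

\section{Solutions with small dissipation}\label{sec:small}

We define the \emph{dissipation} of $u\in\cS$ by
\[
 \cD(u):=\frac1{|Q_4|}\int_{Q_4}\cK[u,u^y](Q_2)\dd y .
\]
Since $Q_2$ is open and $\cK$ is continuous, the integrand is lower semicontinuous in $(u,y)$. By Fatou's lemma, $\cD$ is lower semicontinuous on $\cS$. We first describe the solutions on which it vanishes.

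\begin{proposition}\label{prop:rigidity}
Let $u\in\cS$ and $\cD(u)=0$. Then $u$ and $\nabla u$ are continuous in $Q_2$, and the boundary of $\{u=0\}$ in $Q_2$ lies in finitely many hyperplanes of $\R^{n+1}$. Near each point of this boundary,
\begin{equation}\label{eq:wave}
 u=g(\ip{e,x}-ct),\qquad\text{where}\quad g\in C^1,\quad|g'|^{p-2}g'=\alpha-c\,b(g),
\end{equation}
for a unit vector $e$ and constants $c,\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: the discontinuities.} Let $N$ be the set of points of $Q_2$ at which $u$ has no essential limit. Elsewhere we define $u$ to be this limit. Suppose that
\begin{equation}\label{eq:density}
 r^{-n}\iint_{Q_r(z)}|\nabla u|^p\to0\qquad\text{as }r\downarrow0 .
\end{equation}
Then a sequence of the functions $u_{Q_r(z)}$ converges in $\cS$ to a solution with zero gradient, that is, to a constant. By Lemma~\ref{lem:DG} the convergence is locally uniform, so $z\notin N$.

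The set where \eqref{eq:density} fails is Lebesgue null. By Vitali's covering lemma and the absolute continuity of the integral, it can be covered by cylinders $Q_{r_i}(z_i)$ with $\sum r_i^n$ arbitrarily small. These have diameter at most $Cr_i$, so the projection of $N$ on any hyperplane of $\R^{n+1}$ is null. Hence almost every line misses $N$, and $u$ is continuous along such a line. By Lemma~\ref{lem:positive}, the set $R:=\{z\in Q_2\setminus N:u(z)\ne0\}$ is open and $\nabla u$ is continuous on it.

\emph{Step 2: the gradient is a function of the value.} By lower semicontinuity, $\cK[u,u^y](Q_2)=0$ for every $y\in Q_4$. Thus $\max\{u,u^y\}$ is a solution in $Q_2$ by Lemma~\ref{lem:kato}. Let $z_1,z_2\in R$ with $u(z_1)=u(z_2)$, and take $y=z_2-z_1$. By Lemma~\ref{lem:positive}, the maximum is differentiable in $x$ at $z_1$. This forces $\nabla u(z_1)=\nabla u(z_2)$. Therefore
\[
 \nabla u=F(u)\quad\text{in }R
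\]
for some $F:u(R)\to\R^n$.

Since $u$ is smooth in $R\cap\{\nabla u\neq0\}$, the set $J:=\{F\ne0\}$ is open and $F$ is smooth on it. The matrix $\nabla^2u=F'(u)\otimes F(u)$ is symmetric, so $F'$ is parallel to $F$. On each component $J'$ of $J$ we thus have $F=fe$, with $f>0$ and a constant unit vector $e$. There the equation reads
\[
 \partial_tu=-c(u)f(u),\qquad c:=-(f^{p-1})'/b' .
\]
Comparing $\partial_t\nabla u=-cff'e$ with $\nabla\partial_tu=-(cf)'fe$ shows that $c$ is constant. Hence, at the points of $R$ where $u\in J'$,
\begin{equation}\label{eq:F}
 (\nabla u,\partial_tu)=f(u)\,(e,-c),\qquad f^{p-1}=\alpha-c\,b ,
\end{equation}
for a constant $\alpha$. On $R\cap\{u\notin J\}$ the Sobolev field $A(\nabla u)$ vanishes. So its divergence vanishes almost everywhere on this set, and so does $\partial_tu$.

\emph{Step 3: $u$ is monotone along almost every line.} Along almost every line, $u$ is continuous in $Q_2$, locally absolutely continuous in $R$, and has derivative zero almost everywhere on $R\cap\{u\notin J\}$. Consequently almost all of its values on the line lie in $J$. We may also assume that the line is not orthogonal to any of the countably many vectors $(e,-c)$. If $u$ were not monotone on the line, some value in $J$ would be crossed both upwards and downwards. This is impossible, because by \eqref{eq:F} the derivative at a crossing is non-zero and depends only on the value. We call segments of such lines good.

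\emph{Step 4: slabs.} Fix a component $J'$, let $\Phi$ be a primitive of $1/f$ on it, and put $S:=R\cap\{u\in J'\}$. Any two balls in $S$ are joined by a good segment, which stays in $S$ by monotonicity. So the open set $S$ is connected, and by \eqref{eq:F} we can normalize $\Phi$ so that $\Phi(u)=\ip{e,x}-ct$ in $S$. We claim that $S$ is the whole slab
\[
 \{z\in Q_2:\ip{e,x}-ct\in\Phi(J')\}.
\]
Almost every point of the slab is joined to $S$ by a good segment inside the slab. On this segment the points of $S$ form a set that is open and, by the continuity of $u$, closed. Hence $u=\Phi^{-1}(\ip{e,x}-ct)$ almost everywhere in the slab, and the claim follows.

Let $M_-$ and $M_+$ be the essential infimum and supremum of $u$ in $Q_2$. Suppose that $\sigma\notin\{M_-,0,M_+\}$ is an endpoint of $J'$. Following a good segment from $S$ to a point with a value beyond $\sigma$, we reach a point $z\in R\cap\partial S$ with $u(z)=\sigma$. Since $\sigma\notin J$, we have $\nabla u(z)=0$, and so $f\to0$ at $\sigma$. By \eqref{eq:F} the positive function $f$ is monotone, so this cannot happen at both ends of $J'$. Thus every component of $J$ has an endpoint in $\{M_-,0,M_+\}$. It follows that there are at most four slabs.

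\emph{Step 5: conclusion.} Outside the closures of the slabs, $\nabla u=0$ almost everywhere, so $u$ is locally constant there by the equation. The slabs are disjoint, and therefore their bounding hyperplanes do not cross inside $Q_2$. Near a point of such a hyperplane, each of the two sides lies in a slab or in a region where $u$ is constant. Hence $u=g(\ip{e,x}-ct)$ near the point, with $g\in W^{1,p}$. Integrating the equation once gives \eqref{eq:wave}. As $u\ne0$ in the slabs, all the assertions follow.
\end{proof}

Compactness turns this description into a uniform covering statement.

\begin{proposition}\label{prop:cover}
For every $\eps_*>0$ there are $\eta>0$, $r_0\in(0,\frac12]$ and $C>0$ with the following property. If $u\in\cS$ and $\cD(u)<\eta$, then there are finitely many dyadic cylinders $P_i$, with amplitudes $\lambda_i$ and radii in $[r_0,\frac12]$, such that
\begin{enumerate}
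\item $10P_i\subset Q_2$, and $|u|\le\lambda_i$ in $10P_i$;
\item $\sum_iW(P_i)\le\eps_*$;
\item $I(u;Q_1\setminus\bigcup_iP_i,h)\le C$ for $0<|h|\le r_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First fix $v\in\cS$ with $\cD(v)=0$, and consider the compact sets
\[
 Z:=\{z\in\overline{Q_1}:v(z)=0,\ \nabla v(z)=0\},\qquad Z_1:=Z\cap\partial\{v=0\}.
\]
We cover $Z$ by dyadic cylinders $P_i$ of radii at most $\frac12$ and total weight at most $\eps_*$, such that $10P_i\Subset Q_2$ and $|v|\le\lambda_i/2$ in $10P_i$.

Near a point of $Z_1$ we have \eqref{eq:wave} with $\alpha=0$, so that $|g'|\le C|g|^{q/(p-1)}$. If $q\ge p-1$, this forces $g\equiv0$, and hence $Z_1$ is empty. If $q<p-1$, it shows that $|v|^\vartheta$ is Lipschitz near $Z_1$, where $\vartheta:=1-q/(p-1)\in(0,1)$. In this case take dyadic cylinders $P$ centered on $Z_1$, with a small amplitude $\lambda$ and radius $r\in(\delta\lambda^\vartheta/2,\delta\lambda^\vartheta]$. Then $\tau=(r/\lambda^\vartheta)^{p-1}r$. For a small fixed $\delta$ we therefore have $|v|\le\lambda/2$ in $10P$, while $\tau$ is comparable to $r$ and in particular $\tau\ge c\lambda$. Since $Z_1$ lies in finitely many hyperplanes, $Cr^{-n}$ of these cylinders cover it. Their total weight is at most
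\[
 C\lambda^q(\lambda^q/\tau)^{s-1}\le C\lambda^{1-s(1-q)},
\]
which by \eqref{eq:s} is less than $\eps_*/2$ for small $\lambda$.

The part of $Z$ not yet covered is a compact subset of the interior of $\{v=0\}$. Fix $d_0\le\frac12$ so small that $10P$ lies compactly in this interior whenever $P$ is centered on that part and has $d\le d_0$, in the notation of \eqref{eq:Lambda}. Given a dyadic $\lambda$, choose a dyadic $r$ with $d_0/2<d\le d_0$. At most $C/(r^n\tau)$ such cylinders are needed. By \eqref{eq:Lambda} their total weight is at most $C(\lambda^\beta d_0^{-p})^s$, which is less than $\eps_*/2$ for small $\lambda$. This completes the cover of $Z$.

Now let $z\in\overline{Q_1}\setminus\bigcup P_i$. If $v(z)\ne0$, take $P=Q_{|v(z)|,r}(z)$. For small $r$, one of the functions $\pm v_P$ has values in $[\frac34,\frac54]$ on $Q_4$. If $v(z)=0$, then $\nabla v(z)\ne0$, and we take $P=Q_{r|\nabla v(z)|,r}(z)$. Its height is $O(r^{q+1})=o(r)$, so \eqref{eq:wave} gives $v_P\in\cF(\eps_0/2)$ for small $r$. Finitely many of these regular cylinders, all with $4P\Subset Q_2$, cover $\overline{Q_1}\setminus\bigcup P_i$.

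Since $v$ is continuous in $Q_2$, Lemma~\ref{lem:DG} shows that convergence to $v$ in $\cS$ is locally uniform in $Q_2$. Hence for all $u$ in a neighborhood of $v$, property (1) holds, and each $u_P$ satisfies the hypothesis of Proposition~\ref{prop:flat} or, up to sign, that of Lemma~\ref{lem:positive} with $M=2$. By \eqref{eq:scaling} we get (3), with constants that are uniform in this neighborhood.

The set $\{\cD=0\}$ is compact, so finitely many such open neighborhoods cover it. We take the smallest $r_0$ and the largest $C$ among them. On the compact complement of their union, the lower semicontinuous function $\cD$ has a positive lower bound $\eta$.
\end{proof}

\section{Time derivative and comparison principle}\label{sec:main}

We can now state the two main theorems. In the first, $s$ may be any exponent satisfying \eqref{eq:s}.

\begin{theorem}[Strong solutions]\label{thm:main}
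Let $p>1$ and $q>0$. There is $s=s(p,q)>1$ such that every locally bounded weak solution to \eqref{PDE} satisfies
\[
 \partial_t\bigl(|u|^{q-1}u\bigr)\in L^s_{\rm loc},\qquad
 \nabla\bigl(|\nabla u|^{p-2}\nabla u\bigr)\in L^s_{\rm loc},
\]
and \eqref{PDE} holds almost everywhere. If $Q=Q_{\lambda,r}(z_0)$ and $u$ is a solution in $8Q$ with $|u|\le\lambda$, then
\[
 \biggl(\frac1{|Q|}\iint_Q|\partial_tb(u)|^s+|\nabla A(\nabla u)|^s\biggr)^{1/s}\le C(n,p,q)\,\frac{\lambda^{p-1}}{r^p}.
\]
\end{theorem}

We do not claim that our $s$ is optimal, but no single $s>1$ works for all the equations. Indeed, let $g'=(1-b(g))^{1/(p-1)}$ with $g(0)=0$. Then $u=g(x_1-t)$ is a solution near the origin, and $|\partial_tb(u)|$ is comparable to $|x_1-t|^{q-1}$. So the condition $s(1-q)<1$ is necessary. In particular, for Trudinger's equation with $p\le3/2$ the time derivative need not be square integrable.

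The second theorem involves the Radon measure $\nu_u:=\cK[u,0]$, which is the flux through the zero set of a solution $u$. By the equation, $\nu_{-u}=\nu_u$.

\begin{theorem}[Comparison]\label{thm:comparison}
Let $u$ be a locally bounded weak solution in $\Omega\times(0,T)$, let $D\Subset\Omega$ be open, and let $0<t_1<t_2<T$. If $q>1$, assume that
\begin{equation}\label{eq:null}
 \nu_u\bigl(\partial D\times(t_1,t_2)\bigr)=0 .
\end{equation}
Let $v\in L^p(t_1,t_2;W^{1,p}(D))$ be a bounded weak supersolution with $u\le v$ on the parabolic boundary of $D\times(t_1,t_2)$. Then $u\le v$ almost everywhere in this cylinder.
\end{theorem}

Changing signs gives the statement for subsolutions. Thus $u$ is the only bounded solution in $L^p(t_1,t_2;W^{1,p}(D))$ with its boundary values, even when these are discontinuous. For $D=B_\rho(x_0)$, condition \eqref{eq:null} holds for all but countably many $\rho$. The hypothesis that the boundary values come from a solution in a larger cylinder replaces the H\"older assumption of \cite{AP}; the theorem makes no claim about arbitrary boundary values.

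\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may assume that $u\in\cS$. It suffices to show that
\begin{equation}\label{eq:goal}
 I(u;Q_1,h)\le C\qquad\text{for all small }h .
\end{equation}
Indeed, since $s>1$, this bounds $\nabla A(\nabla u)$ in $L^s(Q_1)$, and $\partial_tb(u)=\div A(\nabla u)$ as distributions.

A \emph{grid cylinder} is a dyadic cylinder whose center lies in $\frac rn\mathbb Z^n\times\tau\mathbb Z$. For fixed $\lambda$ and $r$, the grid cylinders cover $\R^{n+1}$ and their doubles have bounded overlap. Any cylinder with the same $\lambda$ and $r$ meets at most $N_0=N_0(n)$ of them. Let $\eta$ and $r_0$ be given by Proposition~\ref{prop:cover} for $\eps_*=1/(2N_0)$. We call a grid cylinder $Q$ \emph{admissible} if $8Q\subset Q_2$ and $|u|\le\lambda$ in $8Q$, so that $u_Q\in\cS$. An admissible cylinder is \emph{dissipative} if $\cD(u_Q)\ge\eta$.

\emph{Step 1: the dissipative cylinders have bounded total weight.} Rescaling gives
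\[
 \lambda^qr^n\,\cD(u_Q)=\frac1{|Q_{\lambda,4r}(0)|}\int_{Q_{\lambda,4r}(0)}\cK[u,u^y](2Q)\dd y .
\]
For an admissible $Q$ we have $d\le\frac14$, and the translations here satisfy $y\in Q_1$ and $|y|\le Cd$. Sum over the dissipative cylinders with given $\lambda$ and $r$. Bounded overlap and Proposition~\ref{prop:translation} give $\eta\sum\lambda^qr^n\le Cd^\theta$. By \eqref{eq:Lambda}, their total weight is at most
\[
 C\,d^{\,\theta-p(s-1)}\lambda^{\beta(s-1)} .
\]
Both exponents are positive by \eqref{eq:s}. For fixed $\lambda$, the number $d$ is proportional to $r$ and at most $\frac14$. Summing the geometric series, first in $r$ and then in $\lambda$, we find
\begin{equation}\label{eq:packing}
 \sum_{Q\text{ dissipative}}W(Q)\le C .
\end{equation}

\emph{Step 2: children.} To each admissible $Q$ we assign finitely many admissible cylinders with radii in $[r_0r,r/2]$, called its children.

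If $Q$ is dissipative, the children are the grid cylinders $Q'$ with amplitude $\lambda$ and radius $r/2$ that meet $Q$. They cover $Q$, satisfy $8Q'\subset8Q$, and have total weight at most $CW(Q)$.

Otherwise we apply Proposition~\ref{prop:cover} to $u_Q$ and map the cylinders $P_i$ back to the original variables. The children are the grid cylinders $Q'$ that meet some $P_i$ and have the same amplitude and radius as it. They are admissible because $8Q'\subset10P_i$. Their total weight is at most $N_0\eps_*W(Q)=W(Q)/2$.

In both cases, let $Q^\circ$ be the part of $Q$ not covered by its children. By \eqref{eq:scaling} and Proposition~\ref{prop:cover},
\begin{equation}\label{eq:rest}
 I(u;Q^\circ,h)\le CW(Q)\qquad\text{if }|h|\le r_0r .
\end{equation}

\emph{Step 3: summation.} Fix $0<|h|\le r_0/16$. We start from the grid cylinders with $\lambda=1$ and $r=1/16$ that meet $Q_1$, which are admissible. We pass repeatedly to children, and stop at a cylinder when $r_0r<|h|$. Let $\mathcal T$ be the finite set of all the cylinders obtained, each counted once. Every member is a starting cylinder or a child of another member. By Step 2 and \eqref{eq:packing},
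\[
 \sum_{Q\in\mathcal T}W(Q)\le C+\frac12\sum_{Q\in\mathcal T}W(Q).
\]
Hence the sum is bounded independently of $h$.

A cylinder $Q$ at which we stopped satisfies $r_0<|h|/r\le1$. For it, \eqref{eq:scaling}, \eqref{eq:cacc} and $(p-1)s\le p$ give $I(u;Q,h)\le CW(Q)$. These cylinders and the sets $Q^\circ$ of the other members of $\mathcal T$ cover $Q_1$. Together with \eqref{eq:rest} this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We regard $\cK[\,\cdot\,,v]$ as a distribution on $\Omega\times(t_1,t_2)$ by extending the two expressions in its definition by zero for $x\notin D$. It suffices to prove that $\cK[u,v]\ge0$ there. Indeed, test functions that depend only on $t$ near $\overline D$ then show that $\int_D(b(u)-b(v))^+\dd x$ is non-increasing in time, and the initial condition makes it zero.

We choose a function $f\le u$ that has a time derivative. If $q\le1$, let $f:=u$. If $q>1$, take a smooth $\chi:\R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For $\lambda>0$ let $f:=T_\lambda(u)$, where
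\[
 T_\lambda'(\sigma)=\chi(\sigma/\lambda)^{1/(p-1)},\qquad T_\lambda(-2\lambda)=-2\lambda .
\]
Then $u-4\lambda\le f\le u$. In both cases $f$ and $b(f)$ are $C^1$ functions of $b(u)$. By Theorem~\ref{thm:main}, the functions $\partial_tf$ and $\partial_tb(f)=b'(f)\partial_tf$ are locally integrable, where the last product is read as zero on $\{f=0\}$. The error
\[
 E:=\partial_tb(f)-\div A(\nabla f)
\]
vanishes if $q\le1$. If $q>1$, it is the locally integrable function
\begin{equation}\label{eq:E}
 E=\Bigl(\frac{b'(f)\,T_\lambda'(u)}{b'(u)}-\chi(u/\lambda)\Bigr)\partial_tb(u)-\frac1\lambda\,\chi'(u/\lambda)\,|\nabla u|^p ,
\end{equation}
where the bracket is zero for $|u|\le\lambda$.

Let $0\le\zeta\in C_0^\infty(\Omega\times(t_1,t_2))$. The function $\psi:=H_\delta(f-v)\zeta$ lies in $L^p(t_1,t_2;W_0^{1,p}(D))$, because $0\le\psi\le C(u-v)^+$. Apply Lemma~\ref{lem:chain} to $-v$ and $-f$, and add the identity $\iint\ip{A(\nabla f),\nabla\psi}=\iint(E-\partial_tb(f))\psi$. After dropping the monotone term we have, with integrals over $D\times(t_1,t_2)$,
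\begin{multline*}
 \iint H_\delta(f-v)\ip{A(\nabla f)-A(\nabla v),\nabla\zeta}-G(-v,-f)\,\partial_t\zeta\\
 \le\iint\bigl(B_\delta-b'(f)H_\delta(f-v)\bigr)\partial_tf\,\zeta+|E|\zeta ,
\end{multline*}
where
\[
 B_\delta:=\one_{\{f>v\}}\,\frac{b(f)-b(\max\{v,f-\delta\})}{\delta}.
\]
Off the set $\{f=0\}$ we have $0\le B_\delta\le C(1+b'(f))$ and $B_\delta\to\one_{\{f>v\}}b'(f)$ as $\delta\downarrow0$. On that set $\partial_tf=0$ almost everywhere. Dominated convergence gives $\cK[f,v]\ge-|E|$, which settles the case $q\le1$.

For $q>1$ we let $\lambda\downarrow0$. Then $f\to u$ in $L^p_{\rm loc}$ together with the gradients. The bracket in \eqref{eq:E} is uniformly bounded and tends to zero pointwise. Lemma~\ref{lem:chain}, applied to $\pm u$ with $H=H_{2\lambda}$ and with $0$ in place of $f$, shows that
\[
 \frac1\lambda\iint_{\{|u|<2\lambda\}}|\nabla u|^p\zeta\longrightarrow4\int\zeta\dd\nu_u .
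\]
Therefore $\cK[u,v]\ge-C\nu_u$. In particular $\cK[u,v]$ is a signed measure whose negative part is at most $C\nu_u$. This measure vanishes for $x\notin\overline D$, and it is non-negative for $x\in D$ by Lemma~\ref{lem:kato}. So its negative part is carried by $\partial D\times(t_1,t_2)$, and it is zero by \eqref{eq:null}.
\end{proof}

\appendix

\section{Uniform convergence}

Here we consider solutions in a bounded open set $O$ of the form
\begin{equation}\label{eq:form}
 u=\ip{\xi,x}+\eps w,\qquad|w|\le1,
\end{equation}
where either $\xi=0$ and $\eps=1$, or $|\xi|=1$ and $0<\eps\le1$. We put $m:=\max\{p,2\}$ and $\mathbf a:=(A(\nabla u)-A(\xi))/\eps$. All constants are independent of $\eps$.

\begin{lemma}\label{lem:DG}
For every $O'\Subset O$,
\begin{equation}\label{eq:linear-energy}
 \iint_{O'}|\nabla w|^{\min\{p,2\}}+|\mathbf a|^{m/(m-1)}\le C(O',O).
\end{equation}
Moreover, let $u_j=\ip{\xi,x}+\eps_jw_j$ be solutions as in \eqref{eq:form}. If $w_j$ converges in measure to a continuous function $w_0$, then $w_j\to w_0$ in $L^\infty_{\rm loc}(O)$.
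\end{lemma}

\begin{proof}
Let $g:=(|\xi|+\eps|\nabla w|)^{p-2}|\nabla w|$. The standard inequalities for $A$ give $|\mathbf a|\le Cg$ and $\ip{\mathbf a,\nabla w}\ge cg|\nabla w|$. In both cases of \eqref{eq:form},
\begin{equation}\label{eq:g}
 g\le(1+|\nabla w|)^{m-1},\qquad |\nabla w|^{\min\{p,2\}}+g^{m/(m-1)}\le C(1+g|\nabla w|).
\end{equation}
For $|k|\le2$ define
\[
 G_k:=\int_k^w(\sigma-k)^+\,b'(\ip{\xi,x}+\eps\sigma)\dd\sigma,\qquad
 \omega:=1+\int_{-2}^2b'(\ip{\xi,x}+\eps\sigma)\dd\sigma .
\]
Then $G_k\le C\omega\one_{\{w>k\}}$, and the weights $\omega$ are uniformly integrable. Apply Lemma~\ref{lem:chain} with $H(\sigma)=\sigma^+$, $f=\ip{\xi,x}+\eps k$, and a cutoff $\zeta^m$ multiplied by an approximate indicator of a time interval. Divide by $\eps^2$. The term $g\zeta^{m-1}|\nabla\zeta|$ is absorbed where $\zeta|\nabla w|$ exceeds a large multiple of $|\nabla\zeta|$, and elsewhere it is bounded by means of \eqref{eq:g}. With $L:=1+\|\nabla\zeta\|_\infty+\|\partial_t\zeta\|_\infty$ we obtain
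\begin{equation}\label{eq:DG-energy}
 \esssup_t\int G_k\zeta^m\dd x+\iint_{\{w>k\}}g|\nabla w|\zeta^m\le CL^m\iint_{\{w>k\}\cap\operatorname{supp}\zeta}\omega .
\end{equation}
The choice $k=-1$ and \eqref{eq:g} give \eqref{eq:linear-energy}.

We need two elementary estimates on time slices. Put $\bar q:=\max\{q,1\}$. First, if $w>k+\delta$ on a set $E$, where $0<\delta\le1$, then
\begin{equation}\label{eq:slice}
 \int_EG_k\dd x\ge\frac\delta2\int_{k+\delta/2}^{k+\delta}\!\int_Eb'(\ip{\xi,x}+\eps\sigma)\dd x\dd\sigma\ge c\,\delta^{1+\bar q}|E|^{\bar q}.
\end{equation}
To see the last step, integrate first in $\sigma$ if $\xi=0$, and first in $x$ if $|\xi|=1$. Second, for $f\in W_0^{1,1}$ of a fixed ball,
\begin{equation}\label{eq:sobolev}
 \int\omega|f|\dd x\le C\,|\{f\ne0\}|^{\gamma/n}\int|\nabla f|\dd x .
\end{equation}
If $\xi=0$ or $q\ge1$, then $\omega$ is bounded and this is Sobolev's inequality. Otherwise let $\rho:=|\{f\ne0\}|^{1/n}$ and fix $\sigma$. In the strip $|\ip{\xi,x}+\eps\sigma|<\rho$, integration along lines parallel to $\xi$ bounds the integral of $b'|f|$ by $C\rho^q\|\nabla f\|_1$. Outside the strip it is at most $C\rho^{q-1}\|f\|_1\le C\rho^q\|\nabla f\|_1$. This proves \eqref{eq:sobolev}.

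Let $P\Subset O$ be a cylinder on which $w_0\le k_*$, with $|k_*|\le1$, and let $0<\delta<\frac12$. By the continuity of $w_0$ and a change of sign, it suffices to show that $w_j\le k_*+2\delta$ in $\frac12P$ for large $j$. Omitting the index $j$, set
\[
 k_i:=k_*+(2-2^{-i})\delta,\qquad P_i:=\tfrac12(1+2^{-i})P,\qquad Y_i:=\iint_{P_i\cap\{w>k_i\}}\omega .
\]
Let $\zeta_i$ be a standard cutoff function supported in $P_i$ and equal to $1$ on $P_{i+1}$, and put $f:=(w-k_{i+1})^+\zeta_{i+1}$. We use \eqref{eq:DG-energy} with $k_i$ and $\zeta_i$. By \eqref{eq:g} and \eqref{eq:slice},
\[
 \iint|\nabla f|\le C^{i+1}Y_i,\qquad\esssup_t|\{f(\cdot,t)\ne0\}|\le C^{i+1}Y_i^{1/\bar q},
\]
where $C$ also depends on $P$ and $\delta$. Now \eqref{eq:sobolev} gives
\[
 Y_{i+2}\le C^{i+1}\iint\omega f\le C^{i+1}Y_i^{1+\gamma/(n\bar q)} .
\]
Hence $Y_i\to0$, provided that $Y_0$ lies below a threshold independent of $j$. This is the case for large $j$, by convergence in measure and the uniform integrability of $\omega$.
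\end{proof}

\section{The linearized equation}

Write $x=(x',x_n)$. The linearization of \eqref{PDE} at the solution $x_n$ is
\begin{equation}\label{eq:linear}
 q|x_n|^{q-1}\partial_tw=\Delta_{x'}w+(p-1)\,\partial_n^2w .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $w$ be a distributional solution to \eqref{eq:linear} in $Q_4$ with $|w|\le1$. Then $w$ is continuous, and in $Q_3$ we have
\[
 |\partial_tw|+|\nabla w|\le C,\qquad|\nabla w(x,t)-\nabla w(\bar x,t)|\le C|x-\bar x|^\gamma .
\]
\end{lemma}

\begin{proof}
The equation is invariant under translations in $(x',t)$. After mollifying in these variables, we may assume that all derivatives of $w$ in $(x',t)$ are locally bounded solutions. By the equation they are then locally Lipschitz in $x_n$ as well. Such solutions obey the maximum principle, as one sees by testing with a positive part. It remains to prove estimates that do not depend on the mollification.

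The function
\[
 \Psi:=|x'|^2-t+\frac{(n-1)(1-x_n^2)}{p-1}+\frac{1-|x_n|^{q+1}}{(p-1)(q+1)}
\]
solves \eqref{eq:linear}. In the box $\{|x'|<L,\ |x_n|<1,\ -L^2<t\le0\}$ it is non-negative, and it is at least $L^2$ where $|x'|=L$ or $t=-L^2$. Fix $L$ so large that $\Psi(0,x_n,0)\le L^2/2$. Comparison with multiples of $\Psi$ shows that every solution $v$ in the box satisfies
\begin{equation}\label{eq:box}
 |v(0,x_n,0)|\le\sup_{|x_n|=1}|v|+\tfrac12\sup|v|,
\end{equation}
the suprema being taken over the closed box.

Let $\partial$ be one of $\partial_t,\partial_1,\dots,\partial_{n-1}$, and put $S(\rho):=\sup_{Q_\rho}|\partial w|$ for $1\le\rho<4$. Where $|x_n|\ge\delta$, the interior estimates for uniformly parabolic equations give $|\partial w|\le C\delta^{-\kappa}\sup|w|$ for some $\kappa=\kappa(q)$. Where $|x_n|<\delta$, we apply \eqref{eq:box} to $\partial w$, after a translation in $(x',t)$ and the scaling $(x,t)\mapsto(\delta x,\delta^{q+1}t)$, which preserves \eqref{eq:linear}. As long as $\rho+C\delta<4$, this gives
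\[
 S(\rho)\le\tfrac12S(\rho+C\delta)+C\delta^{-\kappa}\sup|w| .
\]
The standard iteration in $\rho$ yields $S(\rho)\le C(\rho)\sup|w|$. Repeating the argument bounds all derivatives of $w$ in $(x',t)$ on compact subsets of $Q_4$.

By the equation, $w$ and each of these derivatives now satisfy $|\partial_n^2v|\le C(1+|x_n|^{q-1})$. Hence their $x_n$-derivatives are bounded and $\gamma$-H\"older continuous in $x_n$. The stated estimates follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{ALP} R.~Anttila, P.~Lindqvist and M.~Parviainen, \emph{Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748.

\bibitem{AP} R.~Anttila and M.~Parviainen, \emph{Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835.

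\bibitem{AB} D.~G. Aronson and Ph.~B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A103--A105.

\bibitem{BC} Ph.~B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BG} Ph.~B\'enilan and R.~Gariepy, \emph{Strong solutions in $L^1$ of degenerate parabolic equations}, J. Differential Equations \textbf{119} (1995), 473--502.

\bibitem{BDGLS23} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao and C.~Scheven, \emph{H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations}, arXiv:2305.08539.

\bibitem{BDGLS25} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao and C.~Scheven, \emph{Schauder estimates for parabolic $p$-Laplace systems}, arXiv:2507.15722.

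\bibitem{BDGLS26} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao and C.~Scheven, \emph{Lipschitz bounds and gradient continuity for the Trudinger equation}, arXiv:2611.19266.

\bibitem{BDL} V.~B\"ogelein, F.~Duzaar and N.~Liao, \emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation}, J. Funct. Anal. \textbf{281} (2021), 109173.

\bibitem{Car} J.~Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. \textbf{147} (1999), 269--361.

\bibitem{CHKL} F.~M. Cassanello, E.~Henriques, L.~Kurki Sch\"atzler and N.~Liao, \emph{Critical regularity for doubly nonlinear equations}, arXiv:2612.12355.

\bibitem{CN} J.~Cheeger and A.~Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. \textbf{191} (2013), 321--339.

\bibitem{CM} A.~Cianchi and V.~G. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

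\bibitem{CSV} E.~Cinti, J.~Serra and E.~Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. \textbf{112} (2019), 447--504.

\bibitem{DB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LLYZ} S.-C. Lee, Y.~Lian, H.~Yun and K.~Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, arXiv:2503.04384.

\bibitem{Lin} P.~Lindqvist, \emph{The time derivative in a singular parabolic equation}, arXiv:1612.02301.

\bibitem{LPS} P.~Lindqvist, M.~Parviainen and S.~Sarsa, \emph{Trudinger's parabolic equation}, arXiv:2508.08716.

\bibitem{Otto} F.~Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations \textbf{131} (1996), 20--38.

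\bibitem{Sav} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Tru} N.~S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. \textbf{21} (1968), 205--226.

\end{thebibliography}

\end{document}
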